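# Optimal logarithmic stability for a time-dependent anisotropic heat conductivity from local dynamical data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately a smooth anisotropic heat conductivity, depending on both time and position, can be recovered from noisy boundary data. The heat flux is prescribed, and the temperature observed, over an arbitrary finite time interval on an arbitrarily small part of the boundary near which the conductivity is known.

A data error $\epsilon$ produces an interior error $O(|\log\epsilon|^{-N})$ for every $N$, up to the natural change of variables. This holds in every dimension $n\ge2$, without convexity, simplicity, analyticity or smallness assumptions, and the rate is optimal. As an application, $m$ fixed heat fluxes determine a compactly supported isotropic perturbation of a homogeneous body with error $O(m^{-N})$.

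AMS: 35R30, 35K20

## 1 Introduction

This paper concerns thermal imaging of a body whose conductivity changes during the experiment.

Let $\Omega\subset\mathbf R^n$, $n\ge2$, be a bounded domain with smooth boundary, and fix $T>0$. Let $B$ be an open ball centered on $\partial\Omega$ such that $\Omega\cap B$ is connected, and put $\Gamma=\partial\Omega\cap B$. For $f\in L^2(]0,T[\times\Gamma)$, extended by zero, let $u_f$ solve
$$
\begin{array}{c}
\partial_tu-\nabla\cdot\gamma(t,x)\nabla u=0\ \text{ in }]0,T[\times\Omega,\\
\gamma\nabla u\cdot\nu=f\ \text{ on }]0,T[\times\partial\Omega,\qquad u(0,\cdot)=0.
\end{array}\tag{1.1}
$$
The data are the operator $R_\gamma:f\mapsto u_f|_{]0,T[\times\Gamma}$ on $L^2(]0,T[\times\Gamma)$. A set $\mathcal B$ of conductivities is called *admissible* if:

(G1) it is a bounded set of real symmetric matrix functions in $C^\infty([0,T]\times\overline\Omega)$;

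(G2) there is $c>0$ such that $\gamma\xi\cdot\xi\ge c|\xi|^2$ for all $\gamma\in\mathcal B$ and $\xi\in\mathbf R^n$;

(G3) its members coincide on $[0,T]\times(\Omega\cap B)$.

For a diffeomorphism $F$ write $F^*\gamma=(DF)^{-1}\gamma(t,F(x))(DF)^{-T}$. If $F$ preserves $\overline\Omega$ and volume and is the identity on $\Gamma$, then $R_{F^*\gamma}=R_\gamma$.

**Inverse Problem 1.1.** Suppose that $R_\gamma$ is known with error $\epsilon$. How accurately is $\gamma$ determined, up to this change of variables?

Ikehata [I] extracted the convex hull of inclusions in a known, time-independent background by a Laplace transform in time. He also noted the importance of convergence rates for noisy data. For unknown time-independent coefficients, uniqueness can be reduced to an inverse spectral problem [CK, BK]. Neither reduction is available when $\gamma$ depends on $t$.

For a moving inclusion in a known background, uniqueness is due to Elayyan and Isakov [EI], and logarithmic stability to Di Cristo and Vessella [DV]. For stability with a known principal part see [ChK, ZDJ]. The closest result on principal coefficients is by Feizmohammadi [F]. He proved uniqueness for isotropic media, and for planar anisotropic media, from data on the whole boundary, assuming that the associated metric is simple at every time. We know of no earlier stability estimate for a general $\gamma(t,x)$.

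### 1.1 The stability estimate

Fix a compact set $K\subset\Omega$ and a compact interval $I\subset\,]0,T[$.

**Theorem 1.1.** *Let $\mathcal B$ be admissible and let $N$ be a positive integer. There is $C>0$ with the following property. If $\gamma_1,\gamma_2\in\mathcal B$, $0<\epsilon<1/2$ and $\|R_{\gamma_1}-R_{\gamma_2}\|\le\epsilon$, then there is a diffeomorphism $F$ of $\overline\Omega$, independent of $t$ and equal to the identity on $\Gamma$, such that $\|F\|_{C^{N+1}}\le C$ and*
$$
\|\det DF-1\|_{C^N(K)}+\|F^*\gamma_2-\gamma_1\|_{C^N(I\times K)}\le C|\log\epsilon|^{-N}.\tag{1.2}
$$
*If $\gamma_1$ and $\gamma_2$ are scalar, one can take $F$ to be the identity.*

**Remark 1.1.** Both $T$ and $B$ may be arbitrarily small. The conductivity is unknown outside $B$, including on the rest of the boundary.

**Remark 1.2.** The estimate is an interior one and concerns smooth conductivities. Its constant is obtained by compactness, and the proof gives no extraction formula.

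### 1.2 Optimality and finitely many heat fluxes

**Theorem 1.2.** *Assume that $I\times(K\setminus\overline B)$ has interior points. Let $\omega>0$ satisfy $\omega(\epsilon)=O(|\log\epsilon|^{-N})$ for every $N$. There is an admissible set of scalar conductivities which contains, for every small $\epsilon$, a pair with*
$$
\|R_{\gamma_1}-R_{\gamma_2}\|\le\epsilon,\qquad \sup_{I\times K}|\gamma_1-\gamma_2|=\sqrt{\omega(\epsilon)}.
$$

Thus no modulus that decays faster than all those in (1.2) is valid on every admissible set.

**Corollary 1.1.** *There are heat fluxes $f_1,f_2,\dots$, depending only on $\Omega,\Gamma,T,I,K$, with the following property. Let $\mathcal B$ be an admissible set of scalar conductivities equal to $1$ outside $I\times K$. If $\gamma_1,\gamma_2\in\mathcal B$, $0<\epsilon<1/2$ and $\sum_{j\le m}\|(R_{\gamma_1}-R_{\gamma_2})f_j\|^2\le\epsilon^2$, then for every $N$*
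$$
\sup|\gamma_1-\gamma_2|\le C_N\left(m^{-N}+|\log\epsilon|^{-N}\right).
$$

### 1.3 Exponential solutions versus a mixed kernel

Instead of exponential solutions we use a *mixed heat kernel* $H(t,x;s,y)$. It solves the equation for $\gamma_2$ in $(t,x)$ and the transposed equation for $\gamma_1$ in $(s,y)$. At first it is only bounded by $e^{C/(t-s)}$. A maximum principle for the two equations together improves this to a Gaussian bound, which in turn forces the coefficients to be close.

Iterating a local logarithmic estimate would cost a further logarithm at every step. We avoid this by constructing $H$ once, on the whole body and with exponentially small errors, and then propagating only its bounds.

The use of a mixed kernel, and of a bootstrap between a shrinking radius and the difference of the coefficients, comes from the solution of the smooth elliptic anisotropic Calderón problem in [O]. Identifying points by the values of solutions follows [LLS]. The weight $|x-y|^2/8(t-s)$ is familiar from parabolic unique continuation [E], and Lemma 2.2 is a form of Hörmander's commutator argument. The proof of Theorem 1.2 follows the entropy method of [M, KRS].

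## 2 Proof of Theorem 1.1

Suppose that the theorem fails with $C=k$ for a pair $\gamma_1^k,\gamma_2^k$ and an error $\epsilon_k$, $k=1,2,\dots$. Taking $F=\mathrm{id}$ shows that $\epsilon_k\to0$. After passing to a subsequence, both conductivities converge in $C^\infty$. We suppress $k$ and put
$$\tau=|\log\epsilon_k|^{1/2},\qquad \theta=t-s.$$
We use three conventions.

* $v\approx v'$ means that every derivative of $v-v'$ is $O(\tau^{-N})$ on compact sets, for every $N$. For sequences independent of $k$ this is equality.
* A statement holds *eventually* if, for some $a\in\,]0,1[$, it holds whenever $k\ge1/a$ and $\tau^{-a}\le\theta\le a$.
* For distributions depending on $(k,\theta)$, $w=O_w(\theta^\beta)$ means that $|\langle w,\psi\rangle|\le C\theta^\beta\|\psi\|_{C^m}$ for some $C,m$ and all test functions $\psi$. We write $O_w(\theta^\infty)$ if this holds eventually for every $\beta$, with $a$ independent of $\beta$.

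### 2.1 A mixed heat kernel

Enlarge $\Omega$ inside $B$ to a smooth domain $\Omega'$, with $E=\Omega'\setminus\overline\Omega$ nonempty and $\Omega'\cap B$ connected. By (G3) the conductivities have a common smooth, uniformly elliptic extension to $E$. Fix a ball $U\Subset E$ and an open interval $I'$ with $I\subset I'\Subset\,]0,T[$.

Let $P_j=\partial_t-\nabla\cdot\gamma_j\nabla$. Write $G_j$ for its causal Neumann Green operator in $\Omega'$ and also for the kernel. We use interior parabolic estimates and the following known facts, with constants uniform under (G1) and (G2).

(F1) If $\mathrm{dist}_j$ is the distance of the metric $\gamma_j(s,\cdot)^{-1}$, then
$$0\le G_j(t,x;s,y)\le C\theta^{-n/2}e^{-\mathrm{dist}_j(x,y)^2/5\theta}.$$
This is the Gaussian bound given by Davies' method [D].

(F2) For $\sigma\in I'$, a solution of $P_jv=0$ on $]\sigma,T[\times\Omega'$ with zero flux satisfies
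$$\|v(t)\|_{L^2(\Omega')}\le e^{C/(t-\sigma)}\|v\|_{L^2(]\sigma,T[\times U)}.$$
The time-reversed statement holds for $P_j^T$. This follows from the Carleman estimate [FI, Chapter I, Lemma 1.2] on an interval of fixed length and the decay of the $L^2$ norm.

(F3) Let $\mathcal O_0\subset\mathcal O$ be open sets such that every nonempty time slice of $\mathcal O$ is connected and meets $\mathcal O_0$. Let $P$ be uniformly parabolic, forward or backward, and let its coefficients and $v$ be bounded in $C^\infty$. If $Pv\approx0$ in $\mathcal O$ and $v\approx0$ in $\mathcal O_0$, then $v\approx0$ in $\mathcal O$. This is the interior Hölder stability of parabolic continuation [Is, Chapter 3], combined with interpolation.

Let $\phi,\psi$ be supported in $]0,T[\times U'$, where $U'\Subset E$. Let $f,g$ be the fluxes of $G_1\phi$ and $G_2^T\psi$ across $\partial\Omega$; they are supported on $\Gamma$. Integration by parts gives
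$$
\langle(G_1-G_2)\phi,\psi\rangle=\iint(\gamma_2-\gamma_1)\nabla G_1\phi\cdot\nabla G_2^T\psi=\langle(R_{\gamma_1}-R_{\gamma_2})f,g\rangle .
$$
Hence
$$\|G_1-G_2\|\le C\epsilon\quad\text{on }L^2(]0,T[\times U').\tag{2.1}$$

**Lemma 2.1.** *There is a smooth function $H(t,x;s,y)$, defined for $s,t\in I'$, $\theta\ge1/\tau$ and $x,y\in\overline{\Omega'}$, with $|H|\le e^{C/\theta}$ and the following properties.*

*(i) $P_2H$, taken in $(t,x)$, and $P_1^TH$, taken in $(s,y)$, are $O(e^{-\tau^2/2})$ with all derivatives. The corresponding boundary fluxes vanish.*

*(ii) $H=G_2+O(e^{-\tau^2/2})$ for $y$ in a compact subset of $E$, and $H=G_1+O(e^{-\tau^2/2})$ for $x$ in such a set.*

*Proof.* Let $s<\sigma<t$. Let $f_\sigma\in L^2(]0,\sigma[\times U)$ and $g_\sigma\in L^2(]\sigma,T[\times U)$ be the controls of least norm such that
$$
G_1f_\sigma=G_1(\cdot\,;s,y)\ \text{ after time }\sigma,\qquad G_2^Tg_\sigma=G_2(t,x;\cdot)\ \text{ before time }\sigma.\tag{2.2}
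$$
They exist by (F2) and duality, with norms at most $e^{C/(\sigma-s)}$ and $e^{C/(t-\sigma)}$. For $s<s'<\sigma$, the control $f_\sigma$ is a bounded linear function of $G_1(s',\cdot\,;s,y)$. It therefore solves the Neumann problem for $P_1^T$ in $(s,y)$, and its derivatives obey bounds of the same kind. The analogous statements hold for $g_\sigma$.

Thus $H_\sigma=\langle G_1f_\sigma,g_\sigma\rangle$ solves both equations exactly. By (2.2),
$$
H_\sigma=(G_1^Tg_\sigma)(s,y)=(G_2f_\sigma)(t,x)+\langle(G_1-G_2)f_\sigma,g_\sigma\rangle,\tag{2.3}
$$
and for $\sigma<\sigma'$,
$$H_{\sigma'}-H_\sigma=\langle(G_1-G_2)f_\sigma,g_{\sigma'}-g_\sigma\rangle.$$
Choose $\chi\in C_0^\infty(]-1,1[)$ with $\sum_{l\in\mathbf Z}\chi(\cdot-l)=1$, and set
$$H=\sum_l\chi(5\tau(t+s)-l)\,H_{l/10\tau}.$$
Since $\epsilon e^{C\tau}=O(e^{-\tau^2/2})$, (i) follows from (2.1). Property (ii) follows from (2.1)–(2.3) and interior estimates in $E$. $\Box$

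Define the exponential rate
$$
W(s,x,y)=\limsup\ \theta\log|H(s'+\theta,x';s',y')|,
$$
where $(s',x',y')\to(s,x,y)$, $k\to\infty$, $\theta\to0$ and $\log\theta/\log\tau\to0$. It is upper semicontinuous and bounded above. If $w$ is continuous and $W<w$ on a compact set, then $|H|\le e^{w/\theta}$ there eventually.

### 2.2 A maximum principle

Let $h\to0$ along a sequence. Consider one or two differential operators $p_l(X,h\partial)$ with real coefficients and a real weight $\phi$. Assume that the coefficients and the weight converge in $C^\infty$, and put $A_l=e^{-\phi/h}p_le^{\phi/h}$. Using the limits, define
$$
a_l(X,\Xi)=p_l(X,\phi'+i\Xi),\qquad a=\sum\alpha_la_l,\qquad\mathcal L(\alpha)=\frac1{2i}\{a,\bar a\},\qquad\alpha_l\in\mathbf C.
$$
The form $\mathcal L$ is independent of coordinates. At a point where the first derivatives of the coefficients vanish,
$$
\mathcal L(\alpha)=\phi''(V,\overline V),\qquad V=\sum\alpha_l\,(\partial_\Xi p_l)(X,\phi'+i\Xi).\tag{2.4}
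$$
Call $(X,\Xi)$ *permitted* if all the $a_l$ vanish there and $\mathcal L(\alpha)\ge0$ for every $\alpha$.

**Lemma 2.2.** *(a) If $v$ is bounded in $L^2$ and $A_lv=O(h)$ in $L^2$ for each $l$, then every semiclassical defect measure of $v$ is supported in the permitted points.*

*(b) Suppose that each $p_l$ is a rescaled heat operator $h^2L_l\mp h\partial_{t_l}$ in its own group of variables, and that these groups make up $X$. Let $|u|\le e^{C/h}$, and let $p_lu=O(e^{-C'/h})$ in $C^\infty$ for every $C'$. Put*
$$\omega(X)=\limsup_{h\to0,\ X'\to X}h\log|u(X')|.$$
*If $\omega-\phi$ has a finite local maximum at $X_0$, then a permitted point lies over $X_0$.*

*Proof.* (a) Such a measure $\mu$ is supported where all the $a_l$ vanish [Z, Chapter 5]. Let $A=\sum\alpha_lA_l$, and let $w$ be $v$ microlocalized by a compactly supported symbol $q$. Then $Aw=O(h)$, and
$$
0\le\|A^*w\|^2=\|Aw\|^2+\langle[A,A^*]w,w\rangle=2h\int|q|^2\mathcal L(\alpha)\,d\mu+o(h).\tag{2.5}
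$$
Since $q$ and $\alpha$ are arbitrary, (a) follows.

(b) We may take the maximum to be $0$, and make it strict by adding $|X-X_0|^4$ to $\phi$. Pass to a subsequence realizing $\omega(X_0)$. By interior estimates, the $L^2$ norm of $e^{-\phi/h}u$ near $X_0$ is at least $e^{-o(1)/h}$. Away from $X_0$ this function is exponentially small.

Let $v$ be its $L^2$ normalization. Local energy estimates bound $h\nabla v$ in the space variables. The equations then bound $h\partial_{t_l}v$ in the semiclassical $H^{-1}$ norm of those variables. So no mass escapes to $|\Xi|=\infty$, and the defect measure is a probability measure over $X_0$. Apply (a). $\Box$

Our main weights have the form $\phi=\chi(\sigma)-|z|^2/8\Theta$. If $z,\Theta$ are linear coordinates and the vector $V$ satisfies $V\sigma=0$, then
$$
\phi''(V,\overline V)=\chi'(\sigma)\,\sigma''(V,\overline V)-\frac1{4\Theta}\Big|Vz-\frac z\Theta V\Theta\Big|^2.\tag{2.6}
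$$

### 2.3 Asymptotic behaviour of the kernel

Take local coordinates, possibly time-dependent, for $x$ near one interior point and for $y$ near another. Call the time under consideration $0$, and assume that both limit metrics are Euclidean at the origin. Write $z=x-y$.

**Proposition 2.1.** *(a) Suppose that, near the origin, $W\le-|z|^2/8$ whenever $x_n<0$ or $y_n<0$. Then, as $\delta\to0$,*
$$W\le o(\delta^2)-|z|^2/8\quad\text{for }|s|,|x|,|y|\le\delta.$$

*(b) Let $x\in\overline{\Omega'}$ be arbitrary. If $W(0,x,y)\le-c$ for all $y$ near $0$ with $y_n<0$, then $W(0,x,0)\le-c$. The same holds with the roles of $x$ and $y$ exchanged.*

*Proof.* Put $\psi_0(x)=x_n-\Lambda x_n^2+|x'|^2$. Fix $\Lambda$ so large that, near $0$, the covariant Hessians for both limit metrics satisfy
$$\psi_0''(\zeta,\bar\zeta)\le-|\zeta|^2\quad\text{if }|\zeta_n|\ge|\zeta|/2.\tag{2.7}$$

(a) Let $\psi=\frac12(\psi_0(x)+\psi_0(y))+s^2$. Let $c_\lambda$ be the maximum of $(W+|z|^2/8)e^{-\lambda\psi}$ on a fixed small closed neighbourhood of the origin. It suffices to show, for each $\epsilon_0>0$, that $c_\lambda\le\epsilon_0\lambda^{-2}$ for all large $\lambda$. One then takes $\lambda=1/\delta$.

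Suppose this fails for a sequence $\lambda\to\infty$. At a maximum point we have $x_n,y_n\ge0$, hence $\psi\ge0$. There put
$$\rho=c_\lambda e^{\lambda\psi},\qquad b=\lambda\rho .$$
Then $\epsilon_0\lambda^{-2}e^{\lambda\psi}\le\rho\le C$. Consequently the maximum points tend to the origin, and $\rho\le b^2/\epsilon_0$.

For fixed $\lambda$, take a sequence realizing $W$ at this point and rescale both time variables by $h=\theta$. Let $\Theta$ be the rescaled time difference. Lemma 2.2(b) applies at $\Theta=1$ with
$$\phi=e^\sigma-|z|^2/8\Theta,\qquad\sigma=\log c_\lambda+\lambda\psi-\log\Theta,$$
where $s$ is frozen in $\psi$. Use Riemannian normal coordinates at the two spatial points. The permitted point gives $\zeta_1,\zeta_2\in\mathbf C^n$ such that
$$
\mathrm{Re}\,\zeta_{1,2}=\frac b2e_n\mp\frac z4+o(b+|z|),\qquad \mathrm{Re}(\zeta_l\cdot\zeta_l)=\frac{|z|^2}8-\rho.\tag{2.8}
$$
Here and below $o(\cdot)$ refers to $\lambda\to\infty$. Since $\mathrm{Re}(\zeta_l\cdot\zeta_l)\le|\mathrm{Re}\,\zeta_l|^2$, we get $|z|+|\zeta_1|+|\zeta_2|=O(b)$.

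The vector $V$ in (2.4) has spatial components $(2\alpha_1\zeta_1,2\alpha_2\zeta_2)$, and $V\Theta=-p$ with $p=\alpha_1+\alpha_2$. Choose a unit vector $\alpha$ with $V\sigma=0$. By (2.6),
$$
0\le\rho|p|^2-\Big|\alpha_1\zeta_1-\alpha_2\zeta_2+\frac p2z\Big|^2+b\,\psi''(V,\overline V)+o(b^2).
$$
The term containing $\psi''$ can be dropped along a subsequence. If $b\to0$, it is $o(b^2)$. If $b$ is bounded below, then $z/b\to0$ and $\rho/b^2\to0$, so (2.7) and (2.8) make it nonpositive.

Divide $z$ and $\zeta_l$ by $b$, divide $\rho$ by $b^2$, and pass to a limit, keeping the notation. Write
$$\zeta_1+\zeta_2=\mu=e_n+i\eta,\qquad\zeta_1-\zeta_2=\zeta,\qquad q=\alpha_1-\alpha_2.$$
Then $\mathrm{Re}\,\zeta=-z/2$, and the preceding relations become
$$
4\rho=|\eta|^2+|\zeta|^2-1,\qquad p(\mu_n+2\rho)+q\zeta_n=0,\qquad|q\mu-p\bar\zeta|^2\le4\rho|p|^2.
$$
After multiplying $\alpha$ by a nonzero number, $q=\mu_n+2\rho\ne0$ and $p=-\zeta_n$. Thus $2\,\mathrm{Re}\,q=1+|\eta|^2+|\zeta|^2$ and $\mu\cdot\zeta=-p+i\eta\cdot\zeta$. Expanding gives
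$$
\begin{aligned}
|q\mu-p\bar\zeta|^2-4\rho|p|^2&=|q|^2(1+|\eta|^2)+|p|^2(2+|\zeta|^2)-2\,\mathrm{Re}(iq\bar p\,\eta\cdot\zeta)\\
&\ge|q|^2+2|p|^2>0,
\end{aligned}
$$
which is a contradiction.

(b) Suppose that $W(0,x,0)>-c$. Along a sequence realizing this value, freeze $(t,x)$, put $h=\theta$, and consider $H(t,x;t-h\Theta,y)$. Its rate $\omega(\Theta,y)$ is bounded above, satisfies $\omega(1,0)>-c$, and is at most $-c/\Theta$ for $y_n<0$.

Let $\phi=\lambda(\psi_0(y)+(\Theta-1)^2)$, and maximize $\omega-\phi$ over $y_n\ge0$ near $(1,0)$. The maximum points tend to $(1,0)$ as $\lambda\to\infty$. By the bound for $y_n<0$, they are unconstrained local maxima. At a permitted point, $\mathrm{Re}\,\zeta=\lambda(e_n+o(1))$ and $|\zeta|^2=(2+o(1))\lambda^2$. By (2.7), $\mathcal L(1)=4\lambda\psi_0''(\zeta,\bar\zeta)+2\lambda<0$ for large $\lambda$. This contradicts Lemma 2.2(b). $\Box$

### 2.4 Improvement of a Gaussian bound

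For $j=1,2$, take a hypersurface transversal to the time slices and parametrized by $(t,x')$. Let $\Phi_j(t,\cdot)$ be the normal coordinates of $\gamma_j(t,\cdot)^{-1}$ based on it, with Jacobian $J_j>0$. An ordinary differential equation in $x_n$, with any positive initial value, gives $m_j>0$ such that $v\mapsto m_j^{-1}v\circ\Phi_j$ transforms $P_j$ into
$$\partial_t-L_j,\qquad L_j=\partial_n^2+Q_j(t,x,\partial').$$
Here $Q_j$ contains only tangential derivatives. Solutions of the transposed equation transform by $v\mapsto m_jJ_j\,v\circ\Phi_j$, and we transform the kernels accordingly.

If the metrics are Euclidean at the origin, a parabolic dilation makes the coefficients of $Q_j$ arbitrarily close to those of $\Delta'$ in $C^\infty([-4,4]^{n+1})$. Norms of operators below mean norms of their coefficients. Put
$$u(\theta,z,s,y)=H(s+\theta,y+z;s,y).$$
Up to the errors in Lemma 2.1,
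$$
\begin{gathered}
\big(L_2(s+\theta,y+z,\partial_z)-\partial_\theta\big)u=0,\qquad\mathcal Au=0,\\
\mathcal A=L_2(s+\theta,y+z,\partial_z)-L_1^T(s,y,\partial_y-\partial_z)-\partial_s.
\end{gathered}\tag{2.9}
$$
Let $d=y_n+|y'|^2+s^2$ and $D_\delta=\{(s,y):d<\delta,\ y_n>-1\}$, where $\delta\le1/2$. We study the bound
$$
|u|\le A\exp\frac{r^2-\kappa|z|^2}\theta\quad\text{for }(s,y)\in D_\delta,\ |z|<1,\ \theta_*\le\theta\le1.\tag{2.10}
$$

**Proposition 2.2.** *There are $M\ge100n$ and $r_0>0$, depending only on $n$, with the following property. Let $r\le r_0$, $\frac18-\frac1M\le\kappa\le\frac18$, $A\ge1$ and $\theta_*>0$. Assume that*
$$\|Q_j-\Delta'\|_{C^M}\le1/M,\qquad j=1,2,\tag{2.11}$$
$$\|Q_1-Q_2\|_{C^M(D_\delta)}\le r^{3/2},\tag{2.12}$$
*and that the errors in (2.9), with their derivatives up to order $M$, are at most $e^{-1/\theta}$. Suppose that (2.10) holds, and that where $y_n\le0$ it holds with $r^4$ in place of $r^2$. Then (2.10) holds with $(r,\delta,\kappa,A,\theta_*)$ replaced by*
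$$\big(r^{6/5},\ \delta-r^{1/(3M)},\ \kappa-r,\ Ar^{-8M},\ \theta_*r^{-4}\big).$$

*Proof.* Throughout, $M$ is large, $r$ is small depending on $M$, and $C$ is independent of both.

*The weight.* Work in
$$\mathcal D=\{d<\delta-r,\ y_n>-\tfrac12,\ |z|<\tfrac12,\ 2\theta_*<\theta<\tfrac12\}.$$
Define
$$
\rho=r^3(\delta-r-d)^{-M},\qquad\sigma=\log(\rho/\theta),\qquad\chi(\sigma)=M\sigma+e^\sigma+\theta_*r^{-6}e^{2\sigma},
$$
$$
\Psi=\chi(\sigma)-(\kappa-r)\frac{|z|^2}\theta,\qquad\lambda^2=\theta\chi'(\sigma)+|z|^2,\qquad h=\frac\theta{\lambda^2},\qquad\ell=\frac{\delta-r-d}M.
$$
Then $h,\ell\le1/M$ and $\lambda^2\ge\rho\ge r^3$. Put
$$\mathcal I=e^{-2\Psi}\big(|u|^2+h^2\ell^2|\nabla_yu|^2\big),\qquad A'=Ar^{-4M}.$$

Interior estimates on balls of radius $r\theta^2/4$ give
$$|u|+|\nabla_yu|\le Ar^{-C}e^{(2r^2-\kappa|z|^2)/\theta}\quad\text{in }\mathcal D.$$
For $y_n\le-r$, the term $2r^2$ can be replaced by $r^3$. We also have
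$$\chi\ge3M\log r+\rho/\theta,\qquad\chi\ge3M\log r+(\chi'-M)/2.$$
It follows that $\mathcal I$ is bounded, and that $\mathcal I\le A'^2$ outside
$$\mathcal C=\{y_n\ge-r,\ \lambda^2\le2r\}.$$
On $\mathcal C$, the last term of $\chi$ forces $\theta\ge8\theta_*$. Moreover $\rho\le2r$ gives
$$\lambda/\ell\le2Mr^{1/2-3/M}.\tag{2.13}$$

For $X\in\mathcal C$, let $B_X(c)$ be the box centered at $X$ with radii $c\theta,c\lambda,ch\lambda\ell,c\ell$ in the variables $\theta,z,s,y$. Then $B_X(1/4)\subset\mathcal D$, and $\theta,\lambda,h,\ell$ vary on this box by bounded factors. Let $\mathcal N$ be the supremum, over $X\in\mathcal C$, of the mean of $\mathcal I$ on $B_X(1/16)$. We claim that
$$\mathcal N\le A'^2.\tag{2.14}$$

*The limit problem.* If no choice of $M,r_0$ gives (2.14), take counterexamples with $M\to\infty$ and $r\to0$ as fast as we wish. Choose $X$ at which the mean is at least $\mathcal N/2$. The set $B_X(1/4)\cap\mathcal C$ is covered by boundedly many boxes $B_{X'}(1/16)$ of comparable size. Hence the mean of $\mathcal I$ on $B_X(1/4)$ is at most $C\mathcal N$.

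Freeze $\theta,\lambda,h,\ell,s,y$ at $X$, and write the points of the box as
$$(\theta\Theta,\ \lambda Z,\ s+h\lambda\ell S,\ y+\ell Y).$$
Multiply the operators in (2.9) by $h^2\lambda^2$ and $h^2\lambda\ell$, respectively. As semiclassical operators, their coefficients converge in $C^\infty$ to those of
$$p_1=h^2\Delta_Z-h\partial_\Theta,\qquad p_2=2h^2\nabla_Z\cdot\nabla_Y-h\partial_S.$$
Indeed, in the second operator the coefficients of $h^2\partial_Z^2$ are $O((\ell/\lambda)(\lambda+r^{3/2}))=O(\ell)$ by (2.11) and (2.12). Those of $h^2\partial_Y^2$ are $O(\lambda/\ell)$, which tends to zero by (2.13).

Along a subsequence and up to constants, $h\Psi$ converges to
$$\phi=\chi_0(\nu\cdot Y-\log\Theta)-|Z|^2/8\Theta,\qquad\nu_n=1.$$
Here $\chi_0'(\sigma)=c_0+c_1e^\sigma+c_2e^{2\sigma}$ with $c_l\ge0$. If $\chi_0'\equiv0$, the definition of $\lambda$ gives $|Z|\ge3/4$ on the box.

Let $v=\mathcal N^{-1/2}e^{-\Psi}u$, so that $A_lv=O(h)$. The quantity $\|v\|+\|h\nabla_Yv\|$ is bounded above on the large box and below on the small one. The energy estimate for $A_1$ bounds $\|h\nabla_Zv\|$ locally by $C\|v\|+o(1)$.

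We need a lower bound for $v$ itself. For a smooth cutoff $w$ of $v$ we have $A_2w=O(h)$. The operator $h^{-1}[A_2,A_2^*]$ has order two and differentiates only in $Z,Y$. If $\xi,\eta$ are the dual variables, its limit symbol is at most $-c|\eta|^2+C(1+|\xi|^2)$, by (2.4) and $\phi_{ZZ}=-I_n/4\Theta$. The identity for $\|A_2^*w\|^2$ in (2.5) therefore gives
$$\|h\nabla_Yw\|^2\le C\big(\|w\|^2+\|h\nabla_Zw\|^2\big)+o(1).$$
Thus $\|v\|$ is bounded below on an intermediate box. As in Lemma 2.2(b), the two equations prevent escape of mass to infinite frequency. So $v$ has a nonzero defect measure, and a permitted point exists.

*The contradiction.* At that point put $\zeta=-Z/4\Theta+i\xi$ and $\mu=\chi_0'\nu+i\eta$. The equation $\mathrm{Re}\,a_1=0$ reads
$$|\zeta|^2=\chi_0'/\Theta.$$
This excludes $\chi_0'\equiv0$, so $\chi_0'>0$. Take $\alpha_2=1$ and $\alpha_1=-2\Theta\,\nu\cdot\zeta$. Then
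$$VZ=2\mu+2\alpha_1\zeta,\qquad VY=2\zeta,\qquad V\Theta=-\alpha_1,$$
so $V$ annihilates $\nu\cdot Y-\log\Theta$. By (2.6),
$$
\begin{aligned}
\Theta\mathcal L(\alpha)&=|\alpha_1|^2|\zeta|^2-|\mu-\alpha_1\bar\zeta|^2=-|\mu|^2+2\,\mathrm{Re}(\bar\alpha_1\,\mu\cdot\zeta)\\
&\le-(\chi_0')^2|\nu|^2-\big(|\eta|-|\alpha_1||\zeta|\big)^2<0.
\end{aligned}
$$
This contradiction proves (2.14).

*The pointwise bound.* The conclusion follows directly from the hypotheses if $y_n\le0$, $\theta\ge r^2$ or $|z|^2\ge r$. About any other point of the new region, the ball of radius $\theta^2$ lies in $\mathcal D$, and its intersection with $\mathcal C$ lies in one box $B_{X'}(1/16)$. So the integral of $\mathcal I$ over the ball is at most $2A'^2$.

On this ball $\rho\le r^{5/2}$, and the last term of $\chi$ is at most $e^\sigma$. Interior estimates give
$$|u|\le C_MA'\theta^{-M-C}\exp\frac{2r^{5/2}-(\kappa-r)|z|^2}\theta.$$
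Finally use $\theta^{-M-C}\le C_Mr^{-5(M+C)/2}e^{r^{5/2}/\theta}$ and $3r^{5/2}\le r^{12/5}$. $\Box$

### 2.5 From the kernel to the coefficients

From now on (2.11) holds and the coefficients are bounded in $C^\infty$. Let $u_0$ be formed from $G_2$ as $u$ is formed from $H$, using the second coordinate system in both variables. By (F1) and the forward equation,
$$|u_0|\le C\theta^{-n/2}e^{-|z|^2/8\theta},\qquad u_0=\delta_0(z)+O_w(\theta).\tag{2.15}$$
We assume, uniformly on $D_{1/2}\cap\{y_n\le0\}$ and for $|z|<1$, that
$$
Q_1\approx Q_2,\qquad u-u_0=O_w(\theta^\infty),\qquad|u|\le\theta^{-N_0}e^{-|z|^2/8\theta}\ \text{ eventually}.\tag{2.16}
$$

**Lemma 2.3.** *Consider pairs $(k,\theta)$ in the range of (2.16). Suppose that, on $D_\delta$, $|u|\le A\theta^{-N_1}e^{-|z|^2/9\theta}$ and $Q_1-Q_2=O(\theta^\beta)$ in $C^\infty$, where $\beta\ge0$. Then $u-u_0=O_w(\theta^{\beta+1})$ there. Moreover, for each $l$ there is $b>0$, independent of $A$, such that*
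$$\|Q_1-Q_2\|_{C^l(D_{\delta-\theta^b})}\le C\theta^{\beta+7/8}.$$
*The constants are independent of $\delta$.*

*Proof.* Let $w=u-u_0$ and $\mathcal Q=(Q_1-Q_2)^T(s,y,\partial_{y'}-\partial_{z'})$. Up to exponentially small errors,
$$\mathcal Aw=\mathcal Qu_0,\qquad\mathcal A=2\partial_{y_n}\partial_{z_n}+\mathcal A',$$
where neither $\mathcal A'$ nor $\mathcal Q$ differentiates in $z_n$. We prove $z_n^jw=O_w(\theta^{\beta+1})$ by descending induction on $j$. For large $j$ it follows from the Gaussian bounds.

Given a test function $\psi$, set
$$\psi_1=-\chi(y_n)\int_{y_n}^\infty\psi,$$
where $\chi=0$ for $y_n\le-1/2$ and $\chi=1$ for $y_n\ge-1/4$. Since $d$ increases with $y_n$, this is again a test function on $D_\delta\times\{|z|<1\}$. We have
$$\mathcal A^T(z_n^{j+1}\psi_1)=2(j+1)z_n^j\partial_{y_n}\psi_1+z_n^{j+1}\mathcal A^T\psi_1.$$
Pair this identity with $w$. The left side gives $\langle u_0,z_n^{j+1}\mathcal Q^T\psi_1\rangle$, which is $O(\theta^{\beta+1})$ by (2.15). The last term is covered by the induction hypothesis. The function $\psi-\partial_{y_n}\psi_1$ is supported in $y_n\le-1/4$, where (2.16) applies. This completes the induction.

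It follows that
$$\mathcal Q\delta_0=\mathcal Aw-\mathcal Q(u_0-\delta_0)=O_w(\theta^{\beta+1}).$$
Testing with monomials in $z'$ shows that every coefficient of $\mathcal Q$ is $O_w(\theta^{\beta+1})$. Convolve at scale $\theta^b/4$ with a kernel of integral one whose moments of orders $1,\dots,p$ vanish. For $y_n\ge0$, derivatives of any fixed order are then bounded by
$$C\theta^{\beta+1-bm}+C_p\theta^{bp},$$
with $m$ independent of $A$ and $p$. Choose $b\le1/(8m)$ and then $p$ large. For $y_n\le0$ use (2.16). $\Box$

**Proposition 2.3.** *Assume (2.11), (2.16) and*
$$|u|\le\exp\frac{r_1^2-|z|^2/8}\theta\quad\text{eventually, on }D_{1/2}\times\{|z|<1\}.\tag{2.17}$$

*(a) Suppose that $Q_1-Q_2\to0$ in $C^\infty$ and that $r_1$ is small, depending only on $n$. Then (2.16) holds on all of $D_{1/4}$, with a new $N_0$ and with $1/9$ in place of $1/8$.*

*(b) Suppose that nothing depends on $k$, and that $Q_1=Q_2$ and $u=u_0$ for $y_n\le0$. If $r_1$ is small, depending only on $n$ and the $C^\infty$ bounds of the coefficients, then $Q_1=Q_2$ on some $D_\delta$ with $\delta>0$.*

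*Proof.* Put $r_{j+1}=r_j^{6/5}$. Let $\mathcal E_j(\delta)$ be the statement (2.10) with
$$
r=r_j,\qquad\kappa=\tfrac18-\sum_{i<j}r_i,\qquad A=A_0r_j^{-40M-4N_0},\qquad\theta_*=\tau^{-a}r_j^{-20}.
$$
Take $r_1\le r_0$ so small that $\sum r_j\le1/M$ and $\sum r_j^{1/(3M)}\le1/16$. For suitable $A_0,a$ and all large $k$, $\mathcal E_1(1/2)$ holds. The hypothesis of Proposition 2.2 on $y_n\le0$ holds for every $j$ by (2.16). Hence
$$\mathcal E_j(\delta)\text{ and (2.12) with }r=r_j\quad\Longrightarrow\quad\mathcal E_{j+1}(\delta-r_j^{1/(3M)}).\tag{2.18}$$

Lemma 2.3, with $\beta=0$ and $\theta=r_j^2$, bounds $Q_1-Q_2$ by $Cr_j^{7/4}$ on a slightly smaller set. For large $j$ this supplies (2.12). So there are $b\in\,]0,1/(3M)]$, independent of $A_0$ and $r_1$, and an index $j_0$ such that
$$\mathcal E_j(\delta)\Longrightarrow\mathcal E_{j+1}(\delta-2r_j^b)\qquad\text{if }j\ge j_0,\ r_j^{22}\ge\tau^{-a}.\tag{2.19}$$

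(a) Increase $j_0$ so that $2\sum_{j\ge j_0}r_j^b\le1/16$. For $j<j_0$, condition (2.12) holds when $k$ is large. Thus $\mathcal E_j(3/8)$ holds as long as $r_j^{22}\ge\tau^{-a}$. Choosing $j$ with $r_j^2\le\theta<r_{j-1}^2$ gives
$$|u|\le\theta^{-N_1}e^{-|z|^2/9\theta}\quad\text{eventually on }D_{3/8},$$
say for $\tau^{-a'}\le\theta\le a'$. Apply Lemma 2.3 with $\beta=0,\frac78,\frac{14}8,\dots$, shrinking the set slightly each time. This does not change the range of $\theta$. Therefore $u-u_0=O_w(\theta^\infty)$ on $D_{1/4}$, and the choice $\theta=\tau^{-a'}$ gives $Q_1\approx Q_2$.

(b) Here we may take $N_0=n$, and $b$ depends only on $n$. Taylor's formula gives $\|Q_1-Q_2\|_{C^M(D_\delta)}\le C_p\delta^p$ for every $p$. For small $r_1$, (2.18) therefore yields $\mathcal E_j(r_j^{b/2})$ for all $j$. Increase $j_0$ so that $2\sum_{j\ge j_0}r_j^b<r_{j_0}^{b/2}$. Then (2.19) gives $\mathcal E_j(\delta)$ with one $\delta>0$ for all $j\ge j_0$, provided that $k$ is large depending on $j$. Apply Lemma 2.3 and let $j\to\infty$. $\Box$

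### 2.6 Identification of the limit conductivities

A sequence of maps $F(t,x)\in\Omega'$, bounded in $C^\infty$ on an open subset of $I'\times\Omega'$, is called a *matching* if
$$\partial_tF\approx0,\qquad|\det DF|\approx1,\qquad F^*\gamma_2\approx\gamma_1,$$
and, for each $f\in C_0^\infty(]0,T[\times U)$,
$$(G_2f)\circ F\approx G_1f,\qquad(G_2^Tf)\circ F\approx G_1^Tf.\tag{2.20}$$
By (2.1), the identity is a matching on $I'\times E$.

Suppose that $F$ is a matching on one side of a hypersurface $\Sigma$, uniformly up to $\Sigma$. Base the two normal forms on $\Sigma$ and $F(\Sigma)$, with corresponding parametrizations and initial values of $m_j$. The defining differential equations give
$$\Phi_2\approx F\circ\Phi_1,\quad m_1\approx m_2,\quad J_1\approx J_2,\quad Q_1\approx Q_2\qquad\text{for }y_n\le0.\tag{2.21}$$

**Lemma 2.4.** *If in addition both charts avoid $\overline U$ and $Q_1\approx Q_2$ on $D_\delta$, then $\Phi_2\circ\Phi_1^{-1}$ is a matching on the image of $D_\delta$.*

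*Proof.* Since $P_j1=P_j^T1=0$, the functions $1/m_j$ and $m_jJ_j$ solve the normal form equation and its transpose, respectively. By (F3), $m_1\approx m_2$ and $J_1\approx J_2$ on $D_\delta$.

Thus $F=\Phi_2\circ\Phi_1^{-1}$ preserves volume and transforms $P_2$ into $P_1$, in the sense of $\approx$. The second-order terms give $F^*\gamma_2\approx\gamma_1$. A volume-preserving map respects divergence form, so the first-order terms give $\partial_tF\approx0$. Finally, (2.20) follows from (F3). $\Box$

We need two further observations.

*Separation.* For a fixed conductivity and time $t$, the functions $(Gf)(t,\cdot)$, with $f$ as in (2.20), separate the points of $\overline{\Omega'}$. Their differentials span the cotangent space at each interior point. Indeed, let $\mu$ be a difference of point evaluations, or a first derivative at an interior point, that annihilates them. Then $\langle\mu,G(t,\cdot\,;s,y)\rangle$ vanishes for $s<t$ and $y\in U$, hence for all $y$ by unique continuation. Letting $s\to t$ gives $\mu=0$.

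*Contact points.* Let $\mathcal O$ be a proper open subset of $I'\times\Omega'$ containing $I'\times E$. Some time slice contains a ball $B(x_0,R)$ but not $B(x_0,2R)\Subset\Omega'$. Start with an ellipsoid in $\mathcal O$ that is centered there and thin in time, and increase its spatial radius. It first meets the complement at a point where its boundary $\Sigma$ is transversal to the time slices. We call this a contact point of $\mathcal O$.

**Proposition 2.4.** *For the limit conductivities there is a volume-preserving diffeomorphism $F$ of $\overline{\Omega'}$, equal to the identity on $\Omega'\cap B$, such that $F^*\gamma_2=\gamma_1$ on $I'\times\Omega'$.*

*Proof.* The limits have equal data. Regard them as a constant sequence, so that $\approx$ is equality and $H=H_\sigma$ has no errors. By separation, matchings independent of $k$ agree on overlaps. They therefore define one matching $F$ on a largest open set $\mathcal O$. Suppose that $\mathcal O$ has a contact point $(t_1,x_1)$.

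By (2.20) and separation, $F$ has a limit $x_2\in\overline{\Omega'}\setminus\overline U$ there. Its differential is bounded, since $F$ is a local isometry. Choose $f_1,\dots,f_n$ such that the functions $G_1f_l$ are coordinates at $x_1$. Differentiating (2.20) shows that the $G_2f_l$ have independent differentials at $x_2$. The Neumann condition then excludes $x_2\in\partial\Omega'$. In these two coordinate systems $F$ is the identity, so it extends smoothly across $\Sigma$.

Use the normal forms of (2.21), with metrics Euclidean at the origin. By (2.2), (2.3) and (2.20), the last extended to $L^2$ sources by density,
$$H=G_2\quad\text{for }y_n\le0,\qquad H=G_1\quad\text{for }x_n\le0.$$
By (F1), Proposition 2.1(a) applies. After a dilation by a sufficiently small factor, we obtain (2.11) and (2.17) with $r_1$ as small as we wish. The $C^\infty$ bounds are uniform under such dilations. Proposition 2.3(b) and Lemma 2.4 now extend the matching across the contact point, a contradiction.

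Thus $F$ is defined on $I'\times\Omega'$ and is independent of $t$. Exchanging the conductivities and using separation gives its inverse. As an isometry, $F$ preserves the distance to the boundary and the normal geodesics, so it extends smoothly to $\overline{\Omega'}$. On the connected set $\Omega'\cap B$, both $F$ and the identity are local isometries. They agree on $E$, hence on all of this set. $\Box$

### 2.7 Propagation of the estimate

Return to the original sequence and replace $\gamma_2^k$ by $F^*\gamma_2^k$, with $F$ from Proposition 2.4. The data are unchanged, and the two sequences now have the same limit on $I'\times\Omega'$.

Call a point *good* if it has a neighbourhood $\mathcal O$ carrying a matching $F_k\to\mathrm{id}$ with the following two properties. First, for $(s,y)\in\mathcal O$ and $x$ near $y$,
$$H(s+\theta,x;s,y)-G_2(s+\theta,x;s,F_k(s,y))=O_w(\theta^\infty).\tag{2.22}$$
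Second, for some $c,N_0>0$, eventually
$$
\begin{aligned}
|H|&\le\theta^{-N_0}e^{-c|x-F_k(s,y)|^2/\theta}&&\text{for }(s,y)\in\mathcal O,\ x\in\overline{\Omega'},\\
|H|&\le\theta^{-N_0}e^{-c|F_k^{-1}(t,x)-y|^2/\theta}&&\text{for }(t,x)\in\mathcal O,\ y\in\overline{\Omega'}.
\end{aligned}\tag{2.23}
$$
The good set is open, and it contains $I'\times E$ by Lemma 2.1.

By (2.20) and separation for the limit operator, two such matchings satisfy $F_k\approx F_k'$ on overlaps. A partition of unity therefore patches them over any compact set of good points, preserving (2.22) and (2.23).

The constant $c$ in (2.23) can be improved at no cost. Start from the time difference $\theta^2$ and evolve $H$ with $G_2$. By (F1) and Lemma 2.1(i), the first bound becomes
$$|H|\le\theta^{-N_1}\exp\Big(-\frac{\mathrm{dist}_2(x,F_k(s,y))^2}{6\theta}\Big)\quad\text{eventually}.\tag{2.24}$$
The second improves in the same way. In particular, $W\le-\mathrm{dist}(x,y)^2/6$ for the limit metric whenever $(s,x)$ or $(s,y)$ is good.

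Suppose that the good set has a contact point $(t_1,x_1)$. Put the common limit operator in normal form there. By Proposition 2.1(a) we can fix a dilation for which (2.11) and (2.17) hold with room to spare on slightly larger sets, with $r_1$ as required in Proposition 2.3(a).

In these dilated coordinates let $\Sigma'=\{x_n=-1/8\}$. The part of the closed coordinate cube on or below $\Sigma'$ is a compact set of good points. Base the normal forms of $P_1^k$ and $P_2^k$ on $\Sigma'$ and $F_k(\Sigma')$, taking the initial values of $m_j$ from the limit normal form. Both converge to a translate of that form. Relations (2.21), (2.22) and (2.24) give (2.16).

Proposition 2.3(a) therefore applies. Its conclusion holds on $D_{1/4}$ regardless of the constants in (2.16). The contact point now has limit coordinates $s=0$, $y=e_n/8$, and so lies in $D_{1/4}$. With Lemma 2.4 we obtain, near this point, a matching $F_k\to\mathrm{id}$, property (2.22), and the bounds (2.23) for $x,y$ both near $x_1$.

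For the remaining pairs, Proposition 2.1(b) gives
$$W(t_1,x,x_1)<0,\qquad W(t_1,x_1,x)<0\qquad\text{for }x\in\overline{\Omega'}\setminus\{x_1\}.$$
Upper semicontinuity and compactness give the rest of (2.23). The contact point is thus good, a contradiction. Hence every point of $I'\times\Omega'$ is good.

Choose a connected smooth domain $K'\Subset\Omega'$ containing $K\cup\overline U$. Patch the matchings over $I\times\overline{K'}$ and freeze them at one time in $I$. Since $\partial_tF_k\approx0$, we obtain time-independent maps $F_k\to\mathrm{id}$ with
$$\det DF_k\approx1,\qquad F_k^*\gamma_2^k\approx\gamma_1^k\quad\text{on }I\times K'.$$
Take $\chi\in C_0^\infty(\Omega\cap K')$ equal to $1$ near $K$. For large $k$, the map $F\circ(\mathrm{id}+\chi(F_k-\mathrm{id}))$ is a diffeomorphism of $\overline\Omega$ fixing $\Gamma$. It satisfies the conclusion of the theorem for the original pair, with a constant independent of $k$. This contradicts the choice of the sequence.

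Finally, suppose that the original conductivities are scalar and that the estimate fails with the identity map. Put $\widetilde F_k=F\circ F_k$. Taking determinants in $\widetilde F_k^*\gamma_2^k\approx\gamma_1^k$ gives
$$\gamma_2^k\circ\widetilde F_k\approx\gamma_1^k,\qquad(D\widetilde F_k)^TD\widetilde F_k\approx I_n.$$
Differentiating the second relation and permuting indices gives $D^2\widetilde F_k\approx0$. Since $\widetilde F_k\approx\mathrm{id}$ on $U$, the same holds on $K'$. Hence $\gamma_1^k\approx\gamma_2^k$ on $I\times K'$, again a contradiction. $\Box$

## 3 Proof of Theorem 1.2 and Corollary 1.1

Consider scalar conductivities with fixed positive upper and lower bounds that equal $1$ outside $I\times K$. Let $u_f^0$ solve (1.1) with $\gamma=1$, and let $v_g^0$ solve the corresponding backward problem. Define operators into $L^2(I\times K)^n$ by
$$Sf=\nabla u_f^0|_{I\times K},\qquad S'g=\nabla v_g^0|_{I\times K}.$$
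We have
$$\langle(R_1-R_\gamma)f,g\rangle=\iint(\gamma-1)\nabla u_f\cdot\nabla v_g^0.$$
The difference $u_f-u_f^0$ solves the equation for $\gamma$ with source $\nabla\cdot((\gamma-1)Sf)$ and zero data. The energy estimate therefore gives
$$R_1-R_\gamma=S'^*T_\gamma S,\qquad\|T_\gamma\|\le C.\tag{3.1}$$

Solutions of the heat equation satisfy interior Gevrey estimates of order $2$. After multiplication by a Gevrey cutoff, their Fourier coefficients decay like $e^{-c|l|^{1/2}}$, $l\in\mathbf Z^{n+1}$. So the $j$th singular values of $S$ and $S'$ are at most $Ce^{-cj^b}$, where $b=1/(2n+2)$.

For Corollary 1.1, let $f_j$ be the right singular vectors of $S$. By (3.1),
$$\|R_{\gamma_1}-R_{\gamma_2}\|\le\epsilon+Ce^{-cm^b}.$$
Apply Theorem 1.1 with an exponent larger than $N/b$.

For Theorem 1.2, (3.1) shows that $R_\gamma$ is determined, up to an error $\epsilon/4$, by a bounded matrix of size $O(|\log\epsilon|^{1/b})$. Hence, for small $\epsilon$, all the operators $R_\gamma$ are covered by at most $2^m$ sets of diameter $\epsilon$, where $m=\lceil|\log\epsilon|^p\rceil$ and $p$ depends only on $n$.

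Place $m+1$ disjoint nonnegative bumps of width $c/m$ and height $\sqrt{\omega(\epsilon)}$ in $I\times(K\setminus\overline B)$. Adding any subset of them to $1$ gives $2^{m+1}$ conductivities, two of which have data within $\epsilon$ of each other. Their $C^l$ norms are at most $1+C_l\sqrt{\omega(\epsilon)}\,m^l$, which stays bounded as $\epsilon\to0$ for every $l$. Taken over all small $\epsilon$, these conductivities form the required admissible set. $\Box$

## References

[BK] M. Belishev and Y. Kurylev, To the reconstruction of a Riemannian manifold via its spectral data (BC-method), Comm. Partial Differential Equations 17 (1992).

[CK] B. Canuto and O. Kavian, Determining coefficients in a class of heat equations via boundary measurements, SIAM J. Math. Anal. 32 (2001).

[ChK] M. Choulli and Y. Kian, Logarithmic stability in determining the time-dependent zero order coefficient in a parabolic equation from a partial Dirichlet-to-Neumann map, arXiv:1605.08672.

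[D] E. B. Davies, Heat Kernels and Spectral Theory, Cambridge University Press, 1989.

[DV] M. Di Cristo and S. Vessella, Stable determination of the discontinuous conductivity coefficient of a parabolic equation, arXiv:0904.0296.

[EI] A. Elayyan and V. Isakov, On uniqueness of recovery of the discontinuous conductivity coefficient of a parabolic equation, SIAM J. Math. Anal. 28 (1997).

[E] L. Escauriaza, Carleman inequalities and the heat operator, Duke Math. J. 104 (2000).

[F] A. Feizmohammadi, An inverse boundary value problem for isotropic nonautonomous heat flows, arXiv:2203.13742.

[FI] A. V. Fursikov and O. Yu. Imanuvilov, Controllability of Evolution Equations, Lecture Notes Series 34, Seoul National University, 1996.

[I] M. Ikehata, The framework of the enclosure method with dynamical data and its applications, arXiv:1101.4427.

[Is] V. Isakov, Inverse Problems for Partial Differential Equations, third edition, Springer, 2017.

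[KRS] H. Koch, A. Rüland and M. Salo, On instability mechanisms for inverse problems, Ars Inveniendi Analytica (2021).

[LLS] M. Lassas, T. Liimatainen and M. Salo, The Poisson embedding approach to the Calderón problem, Math. Ann. 377 (2020), 19–67.

[M] N. Mandache, Exponential instability in an inverse problem for the Schrödinger equation, Inverse Problems 17 (2001).

[O] OpenAI, Smooth anisotropic uniqueness in the Calderón problem from one boundary patch, preprint, 2026, github.com/openai/math.

[ZDJ] Y. Zheng, Z. Duan and S. Jing, Double-logarithmic stability for a parabolic inverse problem on CTA manifolds, arXiv:2609.16759.

[Z] M. Zworski, Semiclassical Analysis, American Mathematical Society, 2012.
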